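# Consensus and Conductance on Dynamic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies the voter model on a sequence of graphs with $n$ vertices, $m$ edges and fixed degrees. If the sequence is chosen in advance and every graph has conductance at least $\phi$, we show that the expected consensus time is $O(n/\phi)$, whatever the degrees. This is optimal. It improves both the $O(m/(d_{\min}\phi))$ bound and the $O(n\log n/\phi^2)$ bound of Berenbrink, Giakkoupis, Kermarrec and Mallmann-Trenn. Rocha Avila, Dell and Lapinskas asked whether the second of these bounds extends to networks that are well connected only over windows of time. We prove that it does, and in terms of their temporal conductance $\Phi$ we obtain the stronger bound $O(n(\log n)^{1/3}/\Phi^{4/3})$. Finally, an adversary who rewires the graph after seeing the opinions can force $\Omega(n/\phi^2)$ steps, so the worst-case consensus time depends on whether the network can react to the process.

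## 1 Introduction

In this paper, we bound the time that the voter model needs to reach agreement on a changing network. Each vertex holds an opinion, and in each round it either keeps this opinion or copies that of a random neighbor. A network without bottlenecks should agree quickly. The question is how quickly, when some vertices have many more neighbors than others.

Berenbrink, Giakkoupis, Kermarrec and Mallmann-Trenn [3] proved that if the degrees are fixed and the conductance is always at least $\phi$, then the expected consensus time is
$$O\left(\min\left\{\frac{m}{d_{\min}\phi},\ \frac{n\log n}{\phi^2}\right\}\right).\tag{1}$$
The first term grows with the irregularity of the graph, and the second has an extra factor $1/\phi$. Rocha Avila, Dell and Lapinskas [15] extended the first bound to networks in which each cut is large only once in every window of time. They left the extension of the second bound as an open question.

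We answer this question. We also show that for a sequence of graphs chosen in advance, both terms in (1) can be replaced by $n/\phi$. The difficulty is that the proof of (1) remains valid when the graph depends on the current opinions, and in that setting the bound $O(n/\phi)$ is false (Theorem 3). We therefore work with the meeting time of two independent random walks. We show that two walks with a common, arbitrary starting law meet within time $\varepsilon n/\phi$ with probability almost of order $\varepsilon$. We then pass from two walks to many without losing a logarithm.

Section 2 defines the model, states the results and relates them to earlier work on coalescing random walks. Section 3 proves the two upper bounds. Section 4 treats adaptive rewiring.

## 2 The Model

### 2.1 Definitions and Main Results

Let $G_0,G_1,\dots$ be a deterministic sequence of simple graphs on a set $V$ of $n\ge2$ vertices. Each vertex $x$ has the same degree $d(x)\ge1$ in all of them, and the graphs need not be connected. Write $\operatorname{vol}(S)=\sum_{x\in S}d(x)$ and $\operatorname{vol}(V)=2m$. Let $e_t(S)$ be the number of edges of $G_t$ leaving $S$. The lazy random walk on $G_t$ has transition matrix
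$$P_t(x,y)=\frac12\mathbf 1\{x=y\}+\frac{\mathbf 1\{xy\in G_t\}}{2d(x)}.$$
The opinions $\xi_t(x)$ start from an arbitrary assignment, with any number of values, and are updated as follows.

1. Every vertex $x$ independently draws a vertex $Y_t(x)$ from $P_t(x,\cdot)$.
2. Every vertex $x$ takes the opinion $\xi_{t+1}(x)=\xi_t(Y_t(x))$.

The *consensus time* $T$ is the first $t$ at which $\xi_t$ is constant. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

**Definition 1** (Temporal conductance [15]). For a finite interval of times $I$, let
$$\phi(I)=\min_{S:\,0<\operatorname{vol}(S)\le m}\ \max_{t\in I}\ \frac{e_t(S)}{\operatorname{vol}(S)}.$$
Let $\phi_\Delta$ be the minimum of $\phi(I)$ over intervals of $\Delta$ consecutive times. The *temporal conductance* is $\Phi=\max_{\Delta\ge1}\phi_\Delta/\Delta$.

In particular, $\phi_1$ is the smallest conductance of a graph in the sequence.

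**Theorem 1.** *For every $\Delta\ge1$,*
$$\mathbb E[T]\le \frac{Cn\Delta^{3/2}}{\phi_\Delta}.$$
*In particular, if every $G_t$ has conductance at least $\phi$, then $\mathbb E[T]\le Cn/\phi$.*

The order $n/\phi$ is already attained by static graphs (Proposition 1 in the appendix). The next theorem is the extension asked for in [15]. It is the better bound when the windows are long.

**Theorem 2.** *Partition $\{0,\dots,t-1\}$ into intervals $I_1,\dots,I_J$. Then*
$$\mathbb P(T>t)\le n^2\exp\Big(-\frac cn\sum_{j=1}^J\phi(I_j)^2\Big).$$
*In particular, $\mathbb E[T]\le C\Delta\, n\log n/\phi_\Delta^2$ for every $\Delta\geq 1$.*

Choose $\Delta$ with $\Phi=\phi_\Delta/\Delta$. Together, the two theorems bound $\mathbb E[T]$ by $(Cn/\Phi)\min\{\sqrt\Delta,\ \log n/\phi_\Delta\}$. Since $\min\{a,b\}\le a^{2/3}b^{1/3}$, we obtain the following.

**Corollary 1.** $\mathbb E[T]\le Cn(\log n)^{1/3}/\Phi^{4/3}$.

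For nearly regular graphs and long windows, the bound $O(m/(d_{\min}\Phi))$ of [15] can still be smaller.

An *adaptive adversary* chooses $G_t$ after seeing $\xi_t$, subject to the fixed degrees. The bound (1) holds against such an adversary, but Theorem 1 does not.

**Theorem 3.** *Let $0<\phi\le1/1920$, and let $n$ be a sufficiently large multiple of $32$. There are degrees, an assignment of two opinions and an adaptive adversary such that every $G_t$ has conductance at least $\phi$, and $T\ge cn/\phi^2$ with probability at least $1/2$.*

### 2.2 Connection to Coalescing Random Walks

The update rule gives $\xi_t=\xi_0\circ Y_0\circ\cdots\circ Y_{t-1}$. Place a particle on every vertex, and move the particles by $Y_{t-1},Y_{t-2},\dots,Y_0$, in that order. Each particle is a lazy random walk on the reversed sequence of graphs. Two particles move independently until they meet, and then they merge. If one particle remains at the end, then $T\le t$.

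On a static graph, this classical duality bounds the consensus time in terms of meeting times [1, 9, 10] and hitting times [12]. The spectral bound of Cooper, Elsässer, Ono and Radzik [7] gives $O(n/\phi^2)$ for static graphs.

On dynamic graphs with a common stationary law, $L^2$ estimates for individual steps can be multiplied together. This idea appears in Sauerwald and Zanetti [16] and in Shimizu and Shiraga [17], and we use it below. The latter authors bound the coalescence time by the largest hitting time of a graph in the sequence. That hitting time is $\Omega(m/d_{\min})$, even on expanders, and it is infinite if any of the graphs is disconnected.

## 3 Consensus Time on General Graphs

### 3.1 Short Windows

Fix $\Delta$ with $\phi=\phi_\Delta>0$. A *block* is a list of $\Delta+1$ simple graphs with the given degrees, indexed by $0,\dots,\Delta$, with the following property: every $S$ with $0<\operatorname{vol}(S)\le m$ has $e_s(S)\ge\phi\operatorname{vol}(S)$ for some $s\in\{1,\dots,\Delta\}$. Any $\Delta+1$ consecutive graphs of our sequence, read backwards, form a block.

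In this subsection, the walks run on an arbitrary infinite sequence of blocks, numbered from $0$. Put
$$\gamma=\frac{\phi}{33\sqrt\Delta},\qquad K=\frac{4n}{\gamma}.$$
The proof of Theorem 1 has three steps.

1. Bound from below the loss of $L^2$ norm in a single block.
2. Sum these losses over time to obtain a lower bound on the probability that two walks meet.
3. Deduce that a system of $N$ particles loses particles at a rate that is superlinear in $N$.

We state the outcome of the second step and deduce the theorem from it. The remaining proofs come afterwards.

**Lemma 1** (Meeting). *Let $X_j$ and $X_j'$ be the positions of two independent walks after $j$ blocks, and let $\tau=\min\{j\ge0:X_j=X'_j\}$.*

*(a) Suppose that $X_0$ and $X'_0$ have the same law. If $J=\varepsilon K$ is an integer and $0<\varepsilon\le1$, then*
$$\mathbb P(\tau\le J)\ge\frac{c\,\varepsilon}{\log^2(2/\varepsilon)}.$$

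*(b) For any two starting vertices, $\mathbb P(\tau\le CK)\ge1/2$.*

*Proof of Theorem 1.* We first show that coalescing particles merge into one within $CK$ blocks in expectation. Suppose that $N\ge2$ particles occupy distinct vertices at the start of a block. Run the system for $J$ blocks, and let $Z$ be the number of particles lost.

We claim that $\operatorname{Var}(Z)\le N$. Suppose that distinct vertices $x$ and $y$ are both occupied at the end. The two paths leading to them never meet, so they are determined by disjoint sets of the independent variables $Y_t(z)$. The van den Berg–Kesten–Reimer inequality [14] states that, for a product measure on a finite product space, the probability that two events occur on disjoint sets of coordinates is at most the product of their probabilities. The occupation indicators are therefore negatively correlated (compare [2]). Their sum is $N-Z\le N$, which proves the claim.

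Let $N\ge N_0$, where $N_0$ is a large constant, and take $J=\lceil K/\sqrt N\rceil$. Since $K\ge N$, we have $N^{-1/2}\le J/K\le2N^{-1/2}$. Apply Lemma 1(a) with the uniform law on the $N$ occupied vertices. The expected number of ordered pairs of particles that end together, counting equal pairs, is then at least $cN^{3/2}/\log^2N$.

If the final groups of particles have sizes $1+z_i$, then $\sum_iz_i=Z$. The number of such pairs is thus $\sum_i(1+z_i)^2\le2N+Z^2$. Combining this with the variance bound,
$$\mathbb E[Z]^2\ge \frac{cN^{3/2}}{\log^2N}-3N,\qquad\text{and so}\qquad \mathbb E[Z]\ge \frac{cN^{3/4}}{\log N}.$$
For $2\le N<N_0$, take instead $J=\lceil CK\rceil$. Then $\mathbb E[Z]\ge1/2$ by Lemma 1(b).

Let $\Psi(N)=\sum_{i=2}^Ni^{-6/5}\le5$. In both cases,
$$\mathbb E[\Psi(N)-\Psi(N-Z)]\ge N^{-6/5}\,\mathbb E[Z]\ge cJ/K.$$
Repeat this step, choosing $J$ according to the current number of particles, until one particle remains. Summing the last inequality over these steps shows that the expected total number of blocks is at most $CK$.

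Now let $t=(\Delta+1)\lceil2CK\rceil$. The graphs $G_{t-1},\dots,G_0$ form a sequence of blocks, which we extend by repeating the last block. Markov's inequality and the duality of Section 2.2 give $\mathbb P(T>t)\le1/2$. The same holds from any starting time and any opinions. Hence $\mathbb E[T]\le2t\le Cn\Delta^{3/2}/\phi$. ∎

To prove Lemma 1, we need some notation. Functions on $V$ carry the inner product $\langle f,g\rangle=\sum_xd(x)f(x)g(x)$, and functions on $V^2$ carry the inner product with weights $d(x)d(y)$.

Consider one block, and let $\mathcal E_s(f)$ be the sum of $(f(x)-f(y))^2$ over the edges of its graph number $s$. The matrix $P_s$ is self-adjoint with spectrum in $[0,1]$, so
$$\|f-P_sf\|^2\le\langle f,(I-P_s)f\rangle=\tfrac12\mathcal E_s(f)\le\|f\|^2-\|P_sf\|^2.\tag{2}$$
The transition matrix of the block is $M=P_0P_1\cdots P_\Delta$. Its adjoint $M^*=P_\Delta\cdots P_0$ advances densities: if a walk has law $d(x)g(x)$ before the block, it has law $d(x)M^*g(x)$ afterwards. Define
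$$R'=P_1\cdots P_\Delta P_\Delta\cdots P_1,\qquad R=MM^*=P_0R'P_0.$$
Both matrices are stochastic and positive semidefinite. The weights $a(x,y)=d(x)R(x,y)$ and $a'(x,y)=d(x)R'(x,y)$ are symmetric. We write $a(S,S^c)$ and $a'(S,S^c)$ for their sums over $S\times S^c$. The losses of norm for one walk and for two walks are
$$\mathcal D(f)=\|f\|^2-\|M^*f\|^2=\frac12\sum_{x,y}a(x,y)(f(x)-f(y))^2,$$
$$\mathcal D^{(2)}(F)=\|F\|^2-\|(M^*\otimes M^*)F\|^2.$$
A subscript $j$ on $M$, $\mathcal D$ or $\mathcal D^{(2)}$ refers to block $j$.

**Lemma 2** (Cuts). *If $0<\operatorname{vol}(S)\le m$, then $a'(S,S^c)\ge\max\{1/2,\ \gamma\operatorname{vol}(S)\}$.*

**Lemma 3** (Diagonal). *Every $F:V^2\to\mathbb R$ satisfies*
$$\Big(\sum_xd(x)F(x,x)-\frac{\langle F,1\rangle}{2m}\Big)^2\le K\,\mathcal D^{(2)}(F).$$
*If $F$ vanishes on the diagonal, then $\|F\|^2\le2K\,\mathcal D^{(2)}(F)$.*

**Lemma 4** (Level sets). *Let $f:V\to[0,1]$. Suppose that $A=\{f=1\}$ is nonempty and that $\operatorname{vol}\{f>1/2\}\le m$. Then*
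$$\mathcal D(f)\ge\frac cn\max\{1,\ \gamma\operatorname{vol}(A)\}^{3/2}.$$

The exponent $3/2$ comes from the fact that the graphs are simple. It implies that sets of volume far from $1/\gamma$ cannot delay a walk for long.

The last lemma is a discrete form of a standard truncation estimate for parabolic equations [4]. Its proof is in the appendix.

**Lemma 5** (Truncation). *Let $u_j:V\to[0,\infty)$ satisfy $u_{j+1}\ge M_j^*u_j$. Then*
$$\sum_{j<J}\mathcal D_j(\min\{u_j,1\})\le2\langle u_J,1\rangle.$$
*The same holds on $V^2$, with $M_j^*\otimes M_j^*$ and $\mathcal D_j^{(2)}$.*

*Proof of Lemma 1.* Let $\mu_j$ be the law after $j$ blocks of a walk with initial law $\mu$, and let $g_j(x)=\mu_j(x)/d(x)$. In this proof, $v$ and $v^*$ range over the numbers $2^i$ with $i\in\mathbb Z$. For a positive integer $J$, put
$$A_j(v)=\{g_j\ge1/v\},\qquad\beta_j(v)=\frac{\operatorname{vol}(A_j(v))}{v}\le1,\qquad\bar\beta(v)=\frac1J\sum_{j<J}\beta_j(v).$$
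If $v$ is the smallest value with $x\in A_j(v)$, then $g_j(x)<2/v$. Therefore
$$\mu_j(A_j(v^*))\le2\sum_{v\le v^*}\beta_j(v).\tag{3}$$

Let $v\le m/2$ and $f_j=\min\{vg_j,1\}$. Then $\operatorname{vol}\{f_j>1/2\}\le2v\le m$. Since $\beta_j(v)\le1$, Lemma 4 gives
$$\mathcal D_j(f_j)\ge \frac cn\,\beta_j(v)^{3/2}\max\{1,\gamma v\}^{3/2}.$$
This also holds trivially when $A_j(v)$ is empty. By Lemma 5, the left sides sum over $j<J$ to at most $2v$. Using $nv=K\gamma v/4$ and Jensen's inequality, we find
$$\bar\beta(v)\le C\Big(\frac KJ\Big)^{2/3}\min\Big\{\gamma v,\frac1{\gamma v}\Big\}^{1/3}\qquad\text{for }v\le m/2.\tag{4}$$

*Part (a).* Let $\mu$ be the common initial law, let $p=\mathbb P(\tau\le J)$, and define
$$W_j(x,y)=\frac{\mathbb P(X_j=x,\ X'_j=y,\ \tau\le j)}{d(x)d(y)}.$$
Here the walks continue independently after meeting. Thus $W_{j+1}\ge(M_j^*\otimes M_j^*)W_j$ and $W_j(x,x)=g_j(x)^2$. Also $\langle W_j,1\rangle\le p$ for $j\le J$.

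The function $F_j=\min\{v^2W_j,1\}$ equals $1$ at $(x,x)$ for every $x\in A_j(v)$. By Lemma 3,
$$v\beta_j(v)\le\frac{v^2p}{2m}+\sqrt{K\mathcal D_j^{(2)}(F_j)}.$$
Lemma 5 gives $\sum_{j<J}\mathcal D^{(2)}_j(F_j)\le2v^2p$. Averaging over $j$ and applying the Cauchy–Schwarz inequality,
$$\bar\beta(v)\le\frac{vp}{2m}+\sqrt{\frac{2p}{\varepsilon}}\le6\sqrt{\frac p\varepsilon}\qquad\text{for }v\le8m.\tag{5}$$

Choose $v^*\in[4m,8m)$. The $\mu_j$-mass outside $A_j(v^*)$ is at most $2m/v^*\le1/2$, so (3) gives $\sum_{v\le v^*}\bar\beta(v)\ge1/4$.

Consider the terms with $v\le m/2$ and $\min\{\gamma v,1/(\gamma v)\}\le c_0\varepsilon^2$. By (4), they sum to at most $1/8$ if the constant $c_0$ is small enough. There are at most $C\log(2/\varepsilon)$ other terms, and each satisfies (5). Hence $1/8\le C\log(2/\varepsilon)\sqrt{p/\varepsilon}$, which proves (a).

*Part (b).* Let $\mu$ put mass $1/2$ on each starting vertex. If $J$ is a large enough constant times $K$, then (4) gives $\sum_{v\le m/2}\bar\beta(v)\le1/32$. Choose $v^*\in(m/4,m/2]$. By (3), there is a $j<J$ for which $A=A_j(v^*)$ satisfies $\mu_j(A)\le1/16$.

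The law of each walk at time $j$ is at most $2\mu_j$. So each walk lies in $A$ with probability at most $1/8$, and has density at most $8/m$ outside $A$.

Let $U_0$ be the density of $(X_j,X'_j)$ restricted to pairs of distinct vertices outside $A$. Then $U_0\le64/m^2$ and $\langle U_0,1\rangle\le1$, so $\|U_0\|\le8/m$. Obtain $U_{i+1}$ from $U_i$ by applying $M_{j+i}^*\otimes M_{j+i}^*$ and setting the diagonal to zero. By Lemma 3,
$$\|U_{i+1}\|^2\le\Big(1-\frac1{2K}\Big)\|U_i\|^2.$$
It follows that
$$\mathbb P(\tau>j+i)\le\frac14+\langle U_i,1\rangle\le\frac14+2m\|U_i\|\le\frac14+16e^{-i/(4K)}.$$
This is at most $1/2$ when $i\ge17K$. ∎

It remains to prove the three lemmas about a single block.

*Proof of Lemma 2.* Let $f_0=\mathbf 1_S$ and $f_s=P_sf_{s-1}$ for $1\le s\le\Delta$. These functions take values in $[0,1]$. Put
$$\delta=a'(S,S^c)=\|f_0\|^2-\|f_\Delta\|^2.$$
By (2), and since $\langle f_s,1\rangle=\|f_0\|^2$,
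$$\sum_{s=1}^\Delta\|f_s-f_{s-1}\|^2\le\frac12\sum_{s=1}^\Delta\mathcal E_s(f_{s-1})\le\delta,\qquad\langle f_s,1-f_s\rangle\le\delta.\tag{6}$$
As in [11], consider the first $s$ with $e_s(S)\ge1$. There $f_{s-1}=\mathbf 1_S$, so (6) gives $\delta\ge1/2$.

For the other bound, we control how far $f_s$ can move from $\mathbf 1_S$. Let $\eta(z)=3z^2-2z^3$. This function maps $[0,1]$ to itself, fixes $0$ and $1$, and is $3/2$-Lipschitz there. For $z,z'\in[0,1]$, Taylor's theorem gives
$$|\eta(z')-\eta(z)|\le6z(1-z)|z'-z|+3(z'-z)^2.$$
By (6), $\|f_r(1-f_r)\|\le\sqrt\delta/2$. Two applications of the Cauchy–Schwarz inequality now show that, for every $s$,
$$\sum_xd(x)\,|\eta(f_s(x))-\mathbf 1_S(x)|\le3\sqrt\delta\sum_{r=1}^\Delta\|f_r-f_{r-1}\|+3\delta\le6\sqrt\Delta\,\delta.$$
Choose $s$ with $e_s(S)\ge\phi\operatorname{vol}(S)$, and let $u=\eta\circ f_{s-1}$. Since $|\mathbf 1_S-u|\le1$, we have $\|\mathbf 1_S-u\|^2\le6\sqrt\Delta\,\delta$. By (6), $\mathcal E_s(u)\le9\delta/2$. Therefore
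$$\phi\operatorname{vol}(S)\le\mathcal E_s(\mathbf 1_S)\le2\mathcal E_s(u)+4\|\mathbf 1_S-u\|^2\le33\sqrt\Delta\,\delta.\qquad∎$$

*Proof of Lemma 3.* Laziness gives $R\ge R'/4$ entrywise. By Lemma 2, $a(S,S^c)\ge\gamma\operatorname{vol}(S)/4$ whenever $\operatorname{vol}(S)\le m$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le1$ be the eigenvalues of $I-R$. We first show that
$$\sum_{l\ge2}\frac1{\lambda_l}\le K.\tag{7}$$
The left side is Kemeny's constant, and we use its expression in terms of spanning forests (see [13]).

For a spanning forest $\mathcal F$ on $V$, let $w(\mathcal F)$ be the product of $a(x,y)$ over its edges. Let $L=\operatorname{diag}(d)(I-R)$ be the Laplacian of the weights $a$. The all minors matrix-tree theorem [6] states that the minor of $L$ with the rows and columns in $B$ deleted is the total weight of the forests having exactly one vertex of $B$ in each tree. Hence
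$$\prod_xd(x)\prod_l(z+\lambda_l)=\det\big(L+z\operatorname{diag}(d)\big)=\sum_{\mathcal F}w(\mathcal F)\prod_{S\text{ component of }\mathcal F}z\operatorname{vol}(S).$$
Let $w_1$ be the total weight of the spanning trees. Dividing the coefficient of $z^2$ by that of $z$ gives
$$\sum_{l\ge2}\frac1{\lambda_l}=\frac1{w_1}\sum_{\mathcal F}w(\mathcal F)\frac{\operatorname{vol}(S)\operatorname{vol}(S^c)}{2m}\le\frac4{\gamma w_1}\sum_{\mathcal F}w(\mathcal F)\,a(S,S^c),$$
where $\mathcal F$ ranges over the forests with two components $S$ and $S^c$. The last sum counts each spanning tree once for each of its edges, so it equals $(n-1)w_1$. This proves (7).

Expand $F=\sum_{k,l}F_{kl}\,\psi_k\otimes\psi_l$ in orthonormal eigenfunctions of $R$, with $\psi_1$ constant. Then
$$F_{11}=\frac{\langle F,1\rangle}{2m},\qquad\sum_xd(x)F(x,x)=\sum_lF_{ll},$$
and
$$\mathcal D^{(2)}(F)=\sum_{k,l}\big(1-(1-\lambda_k)(1-\lambda_l)\big)F_{kl}^2\ge\sum_{k,l}\max\{\lambda_k,\lambda_l\}F_{kl}^2.$$
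By (7) and the Cauchy–Schwarz inequality, $(\sum_{l\ge2}F_{ll})^2\le K\mathcal D^{(2)}(F)$. This is the first claim.

If $F$ vanishes on the diagonal, the first claim reads $F_{11}^2\le K\mathcal D^{(2)}(F)$. The squares of the other coefficients sum to at most $\mathcal D^{(2)}(F)/\lambda_2\le K\mathcal D^{(2)}(F)$. Adding the two bounds gives the second claim. ∎

*Proof of Lemma 4.* For $\theta\in(1/2,1)$, let $b(x)=24n|f(x)-\theta|$. Call $\theta$ *good* if, for every $r>0$, at most $r$ vertices have $b(x)\le r$.

If $\theta$ is not good, then the Hardy–Littlewood maximal function of the measure with a unit mass at each $f(x)$ exceeds $12n$ at $\theta$. By the weak-type maximal inequality, such $\theta$ have Lebesgue measure at most $3n/(12n)=1/4$. The good values therefore have measure at least $1/4$.

Let $S=\{f>\theta\}$, and call two vertices *separated* if exactly one of them is in $S$. Let $\omega(x,y)=|f(x)-f(y)|$ for separated pairs, and $\omega(x,y)=0$ otherwise. Define
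$$\Lambda(\theta)=\sum_{x,y}\big(a(x,y)+d(x)P_0(x,y)\big)\,\omega(x,y).$$
The integral of $\omega(x,y)$ over $\theta$ is at most $(f(x)-f(y))^2$. By (2), $\langle f,(I-P_0)f\rangle\le\mathcal D(f)$. Thus
$$\int_{1/2}^1\Lambda(\theta)\,d\theta\le4\mathcal D(f).\tag{8}$$

Fix a good $\theta$. We have $R\ge\frac12P_0R'$ entrywise and $\sum_ya'(z,y)=d(z)$. Reversibility of $P_0$ then gives
$$\Lambda(\theta)\ge\frac12\sum_{z,y}a'(z,y)\sum_xP_0(z,x)\big(\omega(x,y)+\omega(z,x)\big).$$
If $z$ and $y$ are separated, then $x$ is separated from one of them, so the last bracket is at least $b(x)/(24n)$.

The vertex $z$ has $d(z)$ distinct neighbors. Since $\theta$ is good, the $i$th smallest value of $b$ among them is at least $i$. Hence
$$\sum_xP_0(z,x)b(x)\ge\frac{b(z)+d(z)}4.$$
Let $q(z)\le d(z)$ be the sum of $a'(z,y)$ over the vertices $y$ separated from $z$. We have shown that
$$\Lambda(\theta)\ge\frac1{192n}\sum_zq(z)\big(b(z)+q(z)\big).$$

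Put $Q=\sum_zq(z)=2a'(S,S^c)$. There are two cases.

1. At least half of $Q$ comes from vertices with $b(z)>\sqrt Q$. Then $\sum_zq(z)b(z)\ge Q^{3/2}/2$.
2. At least half of $Q$ comes from the remaining vertices. There are at most $\sqrt Q$ of these, so $\sum_zq(z)^2\ge Q^{3/2}/4$.

Since $A\subseteq S$ and $\operatorname{vol}(S)\le m$, Lemma 2 gives $Q\ge\max\{1,\gamma\operatorname{vol}(A)\}$. Integrating over the good values of $\theta$ and using (8) completes the proof. ∎

*Remark 1.* Bounding the number of particles in stages, by counting the pairs that meet, goes back to Bramson and Griffeath [5]. Here the variance bound turns a meeting probability $p$ into the loss of a fraction of order $\sqrt p$ of the particles. This square root makes the lengths of the stages summable.

### 3.2 Long Windows

We use the square root of the minority volume as a potential, as in [3]. We also use an observation from [15]: either a cut survives until the step at which it is large, or many opinions change before then. We count each changing vertex only once and truncate its degree, which makes the observation hold on every sample path.

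*Proof of Theorem 2.* Consider one interval $I$, write $\phi=\phi(I)$, and condition on the state at its start. Fix an opinion that is present but not unanimous. Let $S$ be the set holding this opinion or its complement, whichever has the smaller volume, and let $s=\operatorname{vol}(S)\le m$.

From now on, distinguish only between this side and the other. Let $Z_t$ be the volume of this side at time $t$, and let $Z$ be its volume after the last step of $I$. We claim that
$$\mathbb E\big[\sqrt Z\big]\le\Big(1-\frac{c\phi^2}n\Big)\sqrt s.\tag{9}$$

Let $B_t(x)$ indicate that $x$ changes sides in step $t$. Given the past, these variables are independent. Their means $p_t(x)\le1/2$ are such that $2d(x)p_t(x)$ is the number of edges from $x$ to the opposite side. Each such edge contributes equally to the expected gain and the expected loss of volume. So $Z_t$ is a martingale, and
$$Z_{t+1}-Z_t=\sum_x\pm\, d(x)\big(B_t(x)-p_t(x)\big).$$
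Let $w(x)=\min\{d(x),s\}/s$ and $\lambda\in[1/s,2/s]$. Apply the inequality $e^y\ge1+y+\frac13\min\{|y|,1\}^2$ to each independent term. When $B_t(x)=1$, we have $|y|\ge d(x)/(2s)$. Therefore
$$\mathbb E\big[e^{-\lambda Z_{t+1}}\mid\xi_t\big]\ge e^{-\lambda Z_t}\Big(1+\frac1{12}\sum_xp_t(x)w(x)^2\Big).\tag{10}$$

Choose $t^*\in I$ with $e_{t^*}(S)\ge\phi s$. Let $\alpha(x)=1$ if $x$ changes sides during $I$ before step $t^*$, and let $\alpha(x)=p_{t^*}(x)$ otherwise.

Consider the edges of $G_{t^*}$ leaving $S$. At most $sw(x)$ of them meet any given vertex $x$. Charge each edge to an endpoint that has changed sides, if there is one. Otherwise the edge still joins opposite sides, and we charge it to its endpoint in $S$, where $d(x)=sw(x)$. Each vertex $x$ receives at most $2sw(x)\alpha(x)$ edges, so $\sum_xw(x)\alpha(x)\ge\phi/2$. By the Cauchy–Schwarz inequality, on every sample path,
$$\sum_xw(x)^2\alpha(x)\ge\frac{\phi^2}{4n}.$$

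By Doob's maximal inequality, $Z_t\le2s$ throughout $I$ with probability at least $1/2$. Also,
$$\alpha(x)\le p_{t^*}(x)+\sum_{t\in I,\,t<t^*}B_t(x).$$
Taking expectations on this event gives
$$\sum_{t\in I}\mathbb E\Big[\mathbf 1\{Z_t\le2s\}\sum_xp_t(x)w(x)^2\Big]\ge\frac{\phi^2}{8n}.$$
When $Z_t\le2s$, we have $e^{-\lambda Z_t}\ge e^{-4}$. Summing (10) over $I$ thus shows that
$$\mathbb E[e^{-\lambda Z}]-e^{-\lambda s}\ge \frac{c\phi^2}n\qquad\text{for }\lambda\in[1/s,2/s].$$
For all other $\lambda>0$, the left side is nonnegative by Jensen's inequality. Now (9) follows from the identity
$$\sqrt z=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda z})\lambda^{-3/2}\,d\lambda.$$

Finally, sum the square root of the minority volume over the at most $n$ opinions. This sum starts at no more than $n\sqrt m\le n^2$, and it is at least $1$ until consensus. The minority volume after an interval is at most $Z$. By (9), the expectation of the sum therefore shrinks by a factor $1-c\phi(I_j)^2/n$ in interval $I_j$.

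Markov's inequality gives the tail bound. Summing it over intervals of length $\Delta$ gives the bound on $\mathbb E[T]$. ∎

## 4 Adaptive Rewiring

An adaptive adversary can place vertices of low degree between the two opinions. These vertices supply the required conductance, while the vertices of high degree rarely see a dissenting neighbor.

We use the following consequence of Friedman's theorem [8] and the spectral lower bound on edge expansion. For every even $r\ge4$ and all large $N$, there is a simple $r$-regular graph on $N$ vertices in which every set $S$ with $|S|\le N/2$ has at least $r|S|/20$ outgoing edges. We call such a graph an *expander*.

*Proof of Theorem 3.* Let $D\ge40$ be the largest even integer with $D\le1/(48\phi)$. Put $h=n/2$ and $q=h/8$, and assume that $h\ge D^2$. There are $h$ *heavy* vertices of degree $D$ and $h$ *light* vertices of degree $5$. Initially, half the vertices of each kind hold opinion $0$ and the others hold opinion $1$.

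Let $H_i$ and $L_i$ be the current sets of heavy and light vertices with opinion $i$. Let $\sigma\le T$ be the first time at which some $|H_i|<h/4$. From time $\sigma$ on, the adversary repeats $G_0$. Before time $\sigma$, it builds the graph as follows.

1. Put a $D$-regular expander on each $H_i$, and delete from it a matching of $q/2$ edges. This is possible because a maximal matching has at least $|H_i|/4$ edges.
2. Join the $q$ freed vertices of each $H_i$ to light vertices, using $2q$ distinct light vertices in total. Take the partners of $H_i$ from $L_i$ as far as possible.
3. Put a $4$-regular expander on the light vertices. Pair the light vertices not used in step 2 by a perfect matching that avoids the edges of this expander. Such a matching exists by Dirac's theorem.

We first check the conductance. Given $S$, let $b$ be the total number of vertices that lie on the minority side of the cut within their own part. The three parts are $H_0$, $H_1$ and the set of light vertices. Deleting a matching removes at most one edge per vertex, and $D/20-1\ge1$. So at least $b/5$ edges inside the parts are cut.

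If the majorities of the three parts lie on the same side, then $b\ge\min\{|S|,|S^c|\}$. Otherwise, at least $q-b$ edges from step 2 are cut, and $\max\{b/5,\ q-b\}\ge h/48$. In both cases the cut has at least $\min\{|S|,|S^c|\}/48$ edges. All degrees are at most $D$, so the conductance is at least $1/(48D)\ge\phi$.

Let $k_t$ be the distance from $|L_0|$ to the interval $[q,h-q]$ at time $t$. Exactly $k_t$ edges from step 2 join opposite opinions. Edges between light vertices give $|L_0|$ no drift, and each of these $k_t$ edges gives it a drift of $1/10$ towards the interval.

The conditional variance of the change in $|L_0|$ is at most $h/4$. For $t<\sigma$, the conditional expectation of $k_{t+1}$ is therefore at most $0.9k_t+\sqrt h/2$. Since $k_0=0$,
$$\mathbb E\big[k_t\mathbf 1\{t<\sigma\}\big]\le5\sqrt h.$$

The volume $Z_t$ of opinion $0$ is a martingale. Before time $\sigma$, only $k_t$ heavy vertices can change their opinion, each with probability $1/(2D)$. The conditional variance of a step is thus at most $25h/4+Dk_t/2$. Using $D\le\sqrt h$, we get
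$$\mathbb E\big[(Z_{t\wedge\sigma}-Z_0)^2\big]\le9ht.$$
On the other hand, $|Z_\sigma-Z_0|\ge Dh/4-5h/2\ge Dh/8$. By Chebyshev's inequality,
$$\mathbb P(\sigma\le t)\le\frac{576\,t}{D^2h}.$$
Since $D\ge1/(96\phi)$, the theorem follows. ∎

## 5 Conclusion

We have shown that the worst-case consensus time at conductance $\phi$ has order $n/\phi$ when the graphs are fixed in advance. When the graphs may react to the opinions, the factor $1/\phi^2$ in (1) is necessary. We have also extended the degree-free bound of [3] to temporal conductance, and lowered the exponent of $1/\Phi$ from $2$ to $4/3$. The lower bound $\Omega(n/\Phi)$ of [15] leaves open whether this exponent can be reduced to $1$, at the cost of logarithmic factors.

## 6 Appendix

*Proof of Lemma 5.* Let $\chi(z)=z-z^2/2$ for $0\le z\le1$, and $\chi(z)=1/2$ for $z>1$. This function is nondecreasing, and $0\le\chi(z)\le z$. For all $z,z_0\ge0$,
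$$\chi(z)\le\chi(z_0)+\chi'(z_0)(z-z_0)-\tfrac12\big(\min\{z,1\}-\min\{z_0,1\}\big)^2.$$
Indeed, equality holds unless $z_0<1<z$, and in that case the right side exceeds the left by $\chi'(z_0)(z-1)\ge0$.

Take $z_0=M_j^*u_j(x)$, and average over $z=u_j(y)$ with $y$ drawn from $M_j^*(x,\cdot)$. The linear term vanishes. The mean of the square is at least the variance of $\min\{u_j(y),1\}$.

Now multiply by $d(x)$ and sum over $x$. The matrix $M_j^*$ preserves the measure $d$, and the variances sum to $\mathcal D_j(\min\{u_j,1\})$. Hence
$$\tfrac12\mathcal D_j(\min\{u_j,1\})\le\langle\chi(M_j^*u_j)-\chi(u_j),1\rangle\le\langle\chi(u_{j+1})-\chi(u_j),1\rangle.$$
Summing over $j<J$ proves the lemma. The proof on $V^2$ is identical. ∎

**Proposition 1.** *For every integer $\ell\ge1$, there are arbitrarily large static graphs of conductance at least $1/(42\ell)$ on which $\mathbb E[T]\ge cn\ell$ when all initial opinions are distinct.*

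*Proof.* Replace each edge of a large $4$-regular expander by a path of $\ell$ edges. Given a cut, let $S$ be a side that contains at most half of the original vertices, and let $B$ be the set of original vertices in $S$. Then $e(S)\ge|B|/5$. Every path that meets $S$ either has an end in $B$ or contains a cut edge. So
$$\operatorname{vol}(S)\le2\ell\big(4|B|+e(S)\big)\le42\ell\,e(S),$$
which gives the conductance bound.

Let $F(x,y)=\min\{\operatorname{dist}(x,y)/\ell,\,1\}$. This function vanishes on the diagonal, and $\|F\|^2\ge cn^2$. One step of two independent walks changes $F$ by at most $2/\ell$, and a change is possible from only $O(n\ell)$ pairs. Thus $\langle F,(I-P\otimes P)F\rangle\le Cn/\ell$.

The pair chain killed on the diagonal therefore has largest eigenvalue at least $1-C/(n\ell)$. When the pair starts from the corresponding nonnegative left eigenvector, normalized to be a probability law, its meeting time is geometric with mean at least $cn\ell$. By duality, $\mathbb P(T>t)$ is at least the probability that this pair has not met by time $t$. ∎
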